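\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\hit}{hit}

\title{Avoiding Schnorr randomness with an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that some part of any finite
partition of $\omega$ has an infinite subset computing no Schnorr random
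real. The subset is obtained by ordinary Mathias forcing with one
ultrafilter, which does not depend on the partition. The same proof answers
a question of Liu on cohesive sets.
\end{abstract}

\maketitle

\section{Introduction}

Computing a Schnorr random real is one of the properties of oracles that
Brendle, Brooke-Taylor, Ng and Nies \cite{BBNN} compare with cardinal
characteristics. To settle questions from their paper, Liu \cite{Liu} proved
that no finite partition of $\omega$ can impose this property on all of its
infinite homogeneous sets. For Martin-L\"of randomness the corresponding
fact was already known \cite{LiuCone}; see \cite{KL,MPgeneric} for
refinements. Schnorr randomness is harder to avoid. It has no universal
test, and every high degree contains a Schnorr random real \cite{NST}. In
particular, Liu's theorem implies the theorem of Monin and Patey
\cite{MPhigh} that every finite partition has an infinite homogeneous set
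which is not high.

The only earlier proof of Liu's theorem that we know is the original one, an
effective version of the forcing of \cite{MPhigh}. A condition there has
several branches, a stem for each branch and each color, and a c.e.\ forest
labeled by open classes. That proof needs a forcing relation for $\Pi^0_2$
formulas, an analysis of valid branches, a truth lemma, and a pairing
argument to select the color.

We dispense with all of these by choosing an ultrafilter before looking at
the partition. The ultrafilter selects the color, and a condition is just a
stem and a member of the ultrafilter. Apart from textbook facts, the one
result we quote in the proof is the cone avoidance basis theorem. Since the
ultrafilter serves all partitions at once, we also obtain a positive answer
to \cite[Question 3.13]{Liu}.

Several ingredients come from earlier work. Large classes and their basic
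properties are due to Monin and Patey \cite{MPhigh}, with a precursor in
Dorais \cite{Dorais}. The idea of controlling their index sets by oracles
above $\emptyset'$ is also Monin and Patey's, and our maximal set $M$ is a
version of their minimal classes \cite{MPhyp}. Building a test by searching
for large open classes is Liu's idea \cite[Lemma 3.10]{Liu}. Exchanging an
arbitrary cover for one given by a basis theorem goes back to
\cite{CJS,DJ}. Lemma \ref{lem:time} adapts the proof of Martin's domination
theorem \cite{Martin}. Our ultrafilter is an analogue of those of Canjar
\cite{Canjar}, whose Mathias forcing adds no dominating real. What we add is
the choice of the ultrafilter (Lemma \ref{lem:ultra}), which replaces the
branches and the pairing argument, and the use of a time bound in Lemma
\ref{lem:test}, which replaces the c.e.\ forest.

Section \ref{sec:main} contains the statements and Section \ref{sec:proof}
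the proof.

\subsection{Preliminaries}
We write $\sigma\preceq\tau$ when the binary string $\sigma$ is an initial
segment of $\tau$, and we identify a string with the set of positions where
it is $1$. For $X\subseteq\omega$, let
\[
\Ext(\sigma,X)=\{\tau\succeq\sigma:\tau\setminus\sigma\subseteq X\}.
\]
For $V\subseteq 2^{<\omega}$, let $[V]$ be the class of reals with an initial
segment in $V$, and let $\mu(V)$ be its Lebesgue measure. We write
$X\subseteq^*Y$ when $X\setminus Y$ is finite. A \emph{cover} is a finite
sequence of sets, called its parts, whose union is $\omega$. Parts may
overlap or repeat. All ultrafilters are on $\omega$.

A Turing functional $\Psi$ is viewed as a computable $\preceq$-monotone map
$\tau\mapsto\Psi^\tau$ on binary strings, with
$\Psi^G=\bigcup_{\tau\prec G}\Psi^\tau$. The $a$th set c.e.\ in $X$ is
$W_a^X$. Fix a standard list $(\cU_e:e\in\omega)$ of all $\Pi^0_2$ classes in
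$2^\omega$, and write $\cU_e=\bigcap_n\cU_{e,n}$, where the classes
$\cU_{e,0}\supseteq\cU_{e,1}\supseteq\cdots$ are $\Sigma^0_1$ uniformly in
$e$ and $n$.

We use the \emph{cone avoidance basis theorem} of Jockusch and Soare
\cite{JS} in its relativized form: if $B\not\leq_T Z$, then every nonempty
$\Pi^{0,Z}_1$ class in $2^\omega$ has a member $Y$ with
$B\not\leq_T Y\oplus Z$.

\section{Homogeneous and cohesive sets computing no Schnorr random real}
\label{sec:main}

We use the same form of test as \cite{Liu}.

\begin{definition}
A \emph{Schnorr test} is a computable sequence $\bV=(V_n:n\in\omega)$ of
finite sets of strings, given by canonical indices, with
$\mu(V_n)\leq 2^{-n}$. It \emph{succeeds} on the reals that lie in $[V_n]$
for infinitely many $n$. A real on which no Schnorr test succeeds is
\emph{Schnorr random}.
\end{definition}

Everything follows from one statement.

\begin{theorem}\label{th:main}
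There is a nonprincipal ultrafilter $\cD$ with the following property. For
all $A_0,A_1,\ldots\in\cD$ there is an infinite $G\subseteq A_0$ such that
$G\subseteq^*A_s$ for every $s$ and $G$ computes no Schnorr random real.
\end{theorem}

The first consequence is Liu's main theorem.

\begin{corollary}[{\cite[Theorem 2.5]{Liu}}]
For every $k\in\omega$ and every $f:\omega\to k$, there are $i<k$ and an
infinite $G\subseteq f^{-1}(i)$ computing no Schnorr random real.
\end{corollary}
\begin{proof}
Choose $i$ with $f^{-1}(i)\in\cD$, and let $A_s=f^{-1}(i)$ for all $s$.
\end{proof}

An infinite set $G$ is \emph{$\cA$-cohesive} if $G\subseteq^*A$ or
$G\subseteq^*\omega\setminus A$ for each $A\in\cA$. The next corollary was
proved for collections of $\Delta^0_2$ sets in \cite[Theorem 2.9]{Liu}. The
general case is \cite[Question 3.13]{Liu}.

\begin{corollary}\label{cor:coh}
Every countable $\cA\subseteq2^\omega$ has an $\cA$-cohesive set computing no
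Schnorr random real.
\end{corollary}
\begin{proof}
List the members of $\cA\cup\{\omega\}$ as $B_0,B_1,\ldots$, allowing
repetitions. Let $A_s$ be whichever of $B_s$ and $\omega\setminus B_s$
belongs to $\cD$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

We choose $\cD$ by prescribing classes that all its members must belong to.
There are three steps.
\begin{enumerate}
\item We define tame sets of such prescriptions and give two ways to enlarge
them, one for tests (Lemma \ref{lem:test}) and one for covers (Lemma
\ref{lem:cover}).
\item We alternate the two and obtain $\cD$ by maximality (Lemma
\ref{lem:ultra}).
\item We build $G$ by Mathias forcing with $\cD$.
\end{enumerate}

\begin{definition}
A class $\cL\subseteq2^\omega$ is \emph{$l$-large} if every cover with at
most $l$ parts has a part in $\cL$, and \emph{large} if this holds for all
$l$. A set $C\subseteq\omega$ is \emph{consistent} if
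$\bigcap_{e\in C}\cU_e$ is large. It is \emph{tame} if it is consistent and
is c.e.\ in some $Z$ with $\emptyset'\leq_T Z$ and
$\emptyset''\not\leq_T Z$.
\end{definition}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A class is large if and only if it includes an ultrafilter.
\item An intersection of classes is large if all its finite subintersections
are large.
\item That a $\Sigma^0_1$ class is $l$-large is a $\Sigma^0_1$ property of
its index and $l$.
\item The collection of inconsistent finite sets is c.e.\ in $\emptyset'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Largeness says that the sets outside the class generate a proper ideal.
This holds exactly when some ultrafilter contains none of them.

(2) Given a cover with no part in the intersection, choose for each part one
class that omits it. The chosen classes have an intersection that is not
large.

(3) The covers with $l$ parts, all outside the class, form a $\Pi^0_1$ class.
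By compactness its emptiness is $\Sigma^0_1$.

(4) By (2), a finite $F$ is inconsistent if and only if
$\bigcap_{e\in F}\cU_{e,n}$ fails to be $l$-large for some $n$ and $l$. Now
apply (3).
\end{proof}

The reason for keeping $Z$ from computing $\emptyset''$ is the following.

\begin{lemma}\label{lem:time}
Suppose $\emptyset'\leq_T Z$ and $\emptyset''\not\leq_T Z$, and let $I$ be a
$Z$-c.e.\ set of indices of total computable functions. There is a computable
$h$ such that, for each $e\in I$, the computation $\varphi_e(n)$ halts within
$h(n)$ steps for infinitely many $n$.
\end{lemma}
\begin{proof}
Suppose there is no such $h$. Then $\varphi_x$ is total if and only if there
are $e\in I$ and $c\in\omega$ such that
\[
\forall n\,\forall s\
\big(\varphi_e(n)\text{ halts within }s\text{ steps}\ \rightarrow\
\varphi_x(n)\text{ halts within }s+c\text{ steps}\big).
\]
Indeed, this formula implies that $\varphi_x$ is total, because $\varphi_e$
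is. Conversely, if $\varphi_x$ is total, its running time fails to serve as
$h$. So some $\varphi_e$ with $e\in I$ is slower than $\varphi_x$ on all but
finitely many inputs, and $c$ absorbs the exceptions.

The displayed formula is $\Pi^0_1$, so
$\{x:\varphi_x\text{ is total}\}$ is c.e.\ in $Z$. Its complement is c.e.\ in
$\emptyset'$, hence in $Z$. Thus $\emptyset''\leq_T Z$, a contradiction.
\end{proof}

We now bring in tests. Let $p$ range over codes of pairs $(\sigma,\Psi)$
consisting of a string and a Turing functional. For
$V\subseteq2^{<\omega}$, put
\[
\cH(p,V)=\{X:\Psi^\tau\text{ has an initial segment in }V
\text{ for some }\tau\in\Ext(\sigma,X)\}.
\]
This class is closed under supersets, and for c.e.\ $V$ it is $\Sigma^0_1$
uniformly in $p$ and an index of $V$. Define indices $\tot(p)$ and, for a
Schnorr test $\bV$, indices $\hit_\bV(p)$ by
\[
\cU_{\tot(p)}=\bigcap_n\cH(p,\{0,1\}^n),\qquad
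\cU_{\hit_\bV(p)}=\bigcap_m\cH\Big(p,\bigcup_{n>m}V_n\Big).
\]
Both functions of $p$ can be taken computable. By padding we make $\tot$
strictly increasing. Then from a finite set $F$ we can compute the list of
all $p$ with $\tot(p)\in F$, and it has at most $|F|$ entries.

\begin{lemma}[Tests]\label{lem:test}
If $C$ is tame, there is a Schnorr test $\bV$ such that
$C\cup\{\hit_\bV(p):\tot(p)\in C\}$ is tame.
\end{lemma}
\begin{proof}
Let $Z$ witness that $C$ is tame. For a finite $F\subseteq\omega$ and
$n\in\omega$, let $S(F,n)$ be the search for strings $v_p$ of length $3n$,
one for each $p$ with $\tot(p)\in F$, such that
\begin{equation}\label{eq:search}
\bigcap_{e\in F}\cU_{e,n}\ \cap\bigcap_{\tot(p)\in F}\cH(p,\{v_p\})
\end{equation}
is $n$-large. By Lemma \ref{lem:basic}(3), this is a partial computable
procedure. It uses no oracle.

If $F\subseteq C$, the search halts for every $n$. To see this, take an
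ultrafilter $\mathcal{E}\subseteq\bigcap_{e\in C}\cU_e$. For each $p$ with
$\tot(p)\in F$, there is a string $v_p$ of length $3n$ with
$\mathcal{E}\subseteq\cH(p,\{v_p\})$. Otherwise, pick
$X_v\in\mathcal{E}\setminus\cH(p,\{v\})$ for every $v$ of length $3n$; then
$\bigcap_vX_v$ is in $\mathcal{E}$ but not in $\cH(p,\{0,1\}^{3n})$, contrary
to $\tot(p)\in C$. With these strings $v_p$, the class \eqref{eq:search}
includes $\mathcal{E}$ and so is large.

The finite subsets of $C$ are enumerable from $Z$. Hence Lemma \ref{lem:time}
gives a computable $h$ such that, for every finite $F\subseteq C$, the search
$S(F,n)$ halts within $h(n)$ steps for infinitely many $n$. To define $V_n$,
run $S(F,n)$ for $h(n)$ steps for \emph{every}
$F\subseteq\{0,\ldots,n-1\}$, and collect all the strings returned. Then
\[
\mu(V_n)\leq n\cdot2^n\cdot2^{-3n}\leq2^{-n},
\]
so $\bV=(V_n:n\in\omega)$ is a Schnorr test.

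The enlarged set is c.e.\ in $Z$. By Lemma \ref{lem:basic}(2), it is
consistent provided that
\begin{equation}\label{eq:goal}
\bigcap_{e\in F}\cU_{e,m}\ \cap
\bigcap_{\tot(p)\in F}\cH\Big(p,\bigcup_{n>m}V_n\Big)
\end{equation}
is large for every finite $F\subseteq C$ and every $m$. For infinitely many
$n>m$, the strings returned by $S(F,n)$ were put into $V_n$. For each such
$n$, the class \eqref{eq:goal} includes the $n$-large class
\eqref{eq:search} found by that search. So \eqref{eq:goal} is large.
\end{proof}

\begin{lemma}[Covers]\label{lem:cover}
Let $C$ be tame and let $a_0,\ldots,a_{l-1}\in\omega$. If
$C\cup\bigcup_{i<l}W_{a_i}^{X_i}$ is consistent for some cover
$(X_i:i<l)$, then $C\cup\bigcup_{i<l}W_{a_i}^{Y_i}$ is tame for some cover
$(Y_i:i<l)$.
\end{lemma}
\begin{proof}
Let $Z$ witness that $C$ is tame. By Lemma \ref{lem:basic}(2) and (4), the
covers that make the union consistent form a $\Pi^{0,Z}_1$ class. It is
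nonempty, so by cone avoidance it has a member $Y=(Y_i:i<l)$ with
$\emptyset''\not\leq_T Y\oplus Z$. The corresponding union is c.e.\ in
$Y\oplus Z$.
\end{proof}

The next lemma is the heart of the proof. Note that it places no restriction
on the complexity of $X$.

\begin{lemma}[Ultrafilter]\label{lem:ultra}
There is a nonprincipal ultrafilter $\cD$ such that the set
$M=\{e:\cD\subseteq\cU_e\}$ has the following property. Whenever
$a\in\omega$, $X\in\cD$ and $W_a^X\subseteq M$, there are $Y\in\cD$ and a
Schnorr test $\bV$ such that $\hit_\bV(p)\in M$ for all $p$ with
$\tot(p)\in W_a^Y$.
\end{lemma}
\begin{proof}
We build tame sets $C_0\subseteq C_1\subseteq\cdots$. Let $C_0$ consist of
one index for the class of infinite sets. List all nonempty finite tuples of
numbers. At stage $t$, enlarge $C_t$ by Lemma \ref{lem:cover} for the $t$th
tuple, if the hypothesis of that lemma holds. Then, in either case, apply
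Lemma \ref{lem:test} to the result to get $C_{t+1}$.

We now maximize twice. Both steps are possible because, by Lemma
\ref{lem:basic}(2), a decreasing intersection of large classes is large.
First extend $\bigcup_tC_t$ to a maximal consistent set $M$, and put
\[
\cO_a=\{X:W_a^X\not\subseteq M\}.
\]
Then take a maximal $E\subseteq\omega$ for which
\[
\cL=\bigcap_{e\in M}\cU_e\ \cap\ \bigcap_{b\in E}\cO_b
\]
is large. Let $\cD\subseteq\cL$ be an ultrafilter. It is nonprincipal since
$C_0\subseteq M$. The set $\{e:\cD\subseteq\cU_e\}$ is consistent and
includes $M$, so it equals $M$.

Observe that $\cL=\bigcap_{b\in E}\cO_b$. Indeed, given $e\in M$ and $n$,
choose $b$ so that $W_b^X=\omega$ for $X\in\cU_{e,n}$ and $W_b^X=\emptyset$
otherwise. We have $M\neq\omega$, since $M$ contains no index of the empty
class. So $\cO_b=\cU_{e,n}\supseteq\cL$, and $b\in E$ by maximality.

Suppose now that $X\in\cD$ and $W_a^X\subseteq M$. Then $a\notin E$, so the
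class $\cL\cap\cO_a=\bigcap_{b\in E\cup\{a\}}\cO_b$ is not large. That is,
there are a cover $(X_i:i<l)$ and numbers $a_i\in E\cup\{a\}$ with
\[
W_{a_i}^{X_i}\subseteq M\quad\text{for all }i<l.
\]
Let $t$ be the stage that treated $(a_0,\ldots,a_{l-1})$. The set
$C_t\cup\bigcup_iW_{a_i}^{X_i}$ is a subset of $M$, hence consistent, so
Lemma \ref{lem:cover} was applied at that stage. Thus stage $t$ produced a
cover $(Y_i:i<l)$ and a Schnorr test $\bV$ such that, for all $i<l$,
\[
W_{a_i}^{Y_i}\subseteq M
\quad\text{and}\quad
\{\hit_\bV(p):\tot(p)\in W_{a_i}^{Y_i}\}\subseteq M.
\]
Some $Y_i$ belongs to $\cD$. By the first inclusion $Y_i\notin\cO_{a_i}$, so
$a_i\notin E$, and therefore $a_i=a$. By the second inclusion, $Y=Y_i$ is as
required.
\end{proof}

Fix $\cD$ and $M$ as in Lemma \ref{lem:ultra}. A \emph{condition} is a pair
$(\sigma,X)$, where the \emph{stem} $\sigma$ is a string and the
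\emph{reservoir} $X$ is any member of $\cD$. A condition $(\tau,Y)$
\emph{extends} $(\sigma,X)$ if $\tau\in\Ext(\sigma,X)$ and $Y\subseteq X$.

\begin{lemma}\label{lem:force}
For every Turing functional $\Psi$, every condition has an extension $d$ with
one of the following properties.
\begin{enumerate}
\item For some $n$, every extension of $d$ has a stem $\tau$ with
$|\Psi^\tau|<n$.
\item For some Schnorr test $\bV$ and every $m$, every extension of $d$ has a
further extension with a stem $\tau$ such that $\Psi^\tau$ has an initial
segment in $\bigcup_{n>m}V_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\sigma,X)$ be the condition. Choose $a$ such that, for every set $Y$,
\[
W_a^Y=\{\tot(\rho,\Psi):\rho\in\Ext(\sigma,Y)\}.
\]

\textbf{Case 1.} $W_a^X\not\subseteq M$.
Take $\rho\in\Ext(\sigma,X)$ with $\tot(\rho,\Psi)\notin M$. Then there are
$Y\in\cD$ and $n$ with $Y\notin\cH((\rho,\Psi),\{0,1\}^n)$. So
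$d=(\rho,X\cap Y)$ satisfies (1).

\textbf{Case 2.} $W_a^X\subseteq M$.
Take $Y$ and $\bV$ from Lemma \ref{lem:ultra}, and let $d=(\sigma,X\cap Y)$.
If $(\rho,R)$ extends $d$, then $\rho\in\Ext(\sigma,Y)$, so
$\hit_\bV(\rho,\Psi)\in M$. As $R\in\cD$, it follows that
$R\in\cH((\rho,\Psi),\bigcup_{n>m}V_n)$ for every $m$. A witness
$\tau\in\Ext(\rho,R)$ gives the extension $(\tau,R)$ required in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A_0,A_1,\ldots\in\cD$, and let $\Psi_0,\Psi_1,\ldots$ list the Turing
functionals. Start with the empty stem and the reservoir $A_0$. At step $s$,
extend the current condition as follows.
\begin{itemize}
\item Apply Lemma \ref{lem:force} to $\Psi_s$. If it gives alternative (2),
call the test $\bV^s$.
\item For each $j\leq s$ for which $\bV^j$ is defined, extend as in (2) for
$\Psi_j$ and $\bV^j$, with $m=s$.
\item Intersect the reservoir with $A_s$, and extend the stem by a new element
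of the reservoir. This is possible because members of $\cD$ are infinite.
\end{itemize}
Let $G$ be the union of the stems. Then $G$ is infinite, $G\subseteq A_0$,
and $G\subseteq^*A_s$ for all $s$. For each $j$, either alternative (1) was
obtained and $\Psi_j^G$ is a finite string, or $\Psi_j^G$ has an initial
segment in $V^j_n$ for infinitely many $n$. In neither case is $\Psi_j^G$ a
Schnorr random real.
\end{proof}

\begin{remark}
In \cite{Liu}, the sets for which $G$ is to be cohesive must be represented in
the c.e.\ forest, which is why they are assumed to be $\Delta^0_2$. Here all
the tests are built before the sets $A_s$ are given, and no $A_s$ is used as
an oracle in building them. So Corollary \ref{cor:coh} needs no such
assumption.
\end{remark}

\end{document}
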